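\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\SN}{\mathcal S_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}

\title[The sharp growth condition in the Harnack inequality]{The sharp growth condition in the Harnack inequality for non-homogeneous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the intrinsic Harnack inequality for uniformly parabolic equations in non-divergence form with a drift bounded by $\phi(|Du|)$, where $\phi$ is nondecreasing, under the single condition $\int^\infty\phi(s)s^{-2-1/N}\,ds<\infty$. Here $N$ is the ratio of the trace of the diffusion to its lower ellipticity bound. Earlier results required $\phi(s)/s$ to be slowly varying and submultiplicative. In dimension $n\ge3$ our condition is sharp for every $N$. For $|u_t-\Delta u|\le|Du|^p$ and $n\ge2$, the Harnack inequality holds exactly when $p<1+1/n$. We also prove a global Harnack estimate between prescribed times and characterize the strong minimum principle, for which the Osgood condition turns out to be insufficient.
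\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study non-negative solutions of
\begin{equation}\label{main}
F(D^2u,Du,x,t)-u_t=0,\qquad (x,t)\in\R^n\times\R .
\end{equation}
Uniform ellipticity is measured by a real number $N\ge n$, $N>1$. For symmetric matrices $X$ and $Y\ge0$, and for $s\ge0$, we require
\[
F(X+Y,\cdot)-F(X,\cdot)\ge\tr Y,\qquad F(X+sI,\cdot)-F(X,\cdot)\le Ns .
\]
For a linear operator $\tr(AD^2u)$ this says that $A\ge I$ and $\tr A\le N$, as in Landis \cite{L}. An operator with the usual ellipticity constants $\lambda\le\Lambda$ has this property with $N=n\Lambda/\lambda$, after a change of the unit of time. The drift satisfies
\[
|F(0,p,x,t)|\le\phi(|p|),
\]
where $\phi:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and not identically zero. We write $\eta(s)=\phi(s)/s$. The only further hypothesis in our Harnack inequalities is
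\begin{equation}\label{D}
\int_1^\infty\frac{\phi(s)}{s^{2+1/N}}\,ds<\infty .
\end{equation}

For bounded $\eta$ the Harnack inequality belongs to the theory of Krylov and Safonov \cite{KS,W,IS}. Superlinear drifts can be included if the constants may depend on $\sup u$; see \cite{Tr,KST}. Estimates free of this dependence were found by Julin \cite{J} for elliptic equations. Arya \cite{A} proved a backward intrinsic Harnack inequality for \eqref{main}, and Arya and Julin \cite{AJ} proved the forward one. Both hold on cylinders of radius $c/\eta(u(x_0,t_0))$. All three papers assume the following.
\begin{enumerate}
\item[(P1)] $\eta\ge1$ is locally Lipschitz, nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$.
\item[(P2)] $s\eta'(s)\log\eta(s)/\eta(s)\to0$ as $s\to\infty$.
\item[(P3)] $\eta(st)\le\Lambda_0\eta(s)\eta(t)$ for all $s,t>0$.
\end{enumerate}
Condition (P2) excludes every power $\phi(s)=s^p$ with $p>1$, and even $\eta(s)=e^{\sqrt{\log s}}$. In support of it, \cite[Theorem 1.1]{AJ} shows that for $n\ge3$ and each $p>1$ the Harnack inequality fails for \emph{some} ellipticity constants. We show that (P1)--(P3) can be discarded, and we locate the threshold when the ellipticity $N$ is given.

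\subsection{Statement of the main results}
Let $\M^-(X)$ and $\M^+(X)$ be the minimum and the maximum of $\tr(AX)$ over symmetric $A$ with $A\ge I$ and $\tr A\le N$. Solutions of \eqref{main} belong to the class $\SN(\phi)$ of continuous functions that satisfy
\begin{equation}\label{class}
\M^-(D^2u)-u_t\le\phi(|Du|),\qquad \M^+(D^2u)-u_t\ge-\phi(|Du|)
\end{equation}
in the viscosity sense. For $N=n$ this means $|u_t-\Delta u|\le\phi(|Du|)$. We call a constant \emph{universal} if it depends only on $n$ and $N$. In particular, universal constants do not depend on $\phi$.

We begin with the obstruction that leads to \eqref{D}.

\begin{thrm}\label{T:ex}
Assume one of the following.
\begin{enumerate}
\item[(a)] Either $n\ge3$ or $n=N=2$. The integral in \eqref{D} diverges, and for some $q>1$ the function $\phi(s)/s^q$ is nondecreasing for large $s$.
\item[(b)] $n\ge2$, and for some $\alpha>0$ we have $\limsup_{s\to\infty}\phi(s)s^{-1-1/\alpha}=\infty$ and $N\ge n+4\alpha(1+2\alpha)$.
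\end{enumerate}
Then for each $\eps\in(0,1)$ there is a non-negative $u\in\SN(\phi)$ in $B_{1/\eps}\times(-\infty,1/\eps]$ with
\[
u=0\ \text{ for }t\le0,\qquad \sup_{0<t<\eps}u(0,t)\ge1/\eps,\qquad u\le\eps\ \text{ for }t\ge\eps .
\]
\end{thrm}

When \eqref{D} holds we put, for $m,\rho>0$,
\begin{equation}\label{Theta}
\Theta(m,\rho)=\rho\int_1^\infty\eta\Big(\frac{ms}{\rho}\Big)\frac{ds}{s^{1+1/N}}
=\rho^{1-1/N}m^{1/N}\int_{m/\rho}^\infty\frac{\phi(s)}{s^{2+1/N}}\,ds .
\end{equation}
The \emph{intrinsic radius} $\rho_\phi(m)$ is the unique solution $\rho$ of $\Theta(m,\rho)=1$. For $\phi(s)=s^p$ it is a constant multiple of $m^{(1-p)/(2-p)}$. Let
\[
A^\pm_\rho(x_0,t_0)=\{(x,t):|x-x_0|<\rho,\ \rho^2\le\pm(t-t_0)\le2\rho^2\}.
\]
Our main result is the following.

\begin{thrm}\label{T:H}
Assume \eqref{D}. There are universal constants $c,C>0$ with the following property. Let $u\in\SN(\phi)$ be non-negative in $B_{2\rho}(x_0)\times(t_0-4\rho^2,t_0+4\rho^2]$, with $u(x_0,t_0)>0$ and $\rho\le c\,\rho_\phi(u(x_0,t_0))$. Then
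\begin{equation}\label{har}
C^{-1}\sup_{A^-_\rho(x_0,t_0)}u\le u(x_0,t_0)\le C\inf_{A^+_\rho(x_0,t_0)}u .
\end{equation}
The first inequality uses $u$ only for $t\le t_0$.
\end{thrm}

Under (P1)--(P3), condition \eqref{D} holds for every $N$, and $\rho_\phi(m)\ge c(\phi,N)/\eta(m)$ by Lemma \ref{L:scale}. Thus Theorem \ref{T:H} contains the inequalities of \cite{A} and \cite[Theorem 1.2]{AJ}, apart from the shape of the sets $A^\pm_\rho$, which is immaterial in the proof. The radius can also be much larger than in those papers. For $\phi(s)=s+s^p$ with $0<p<1$ and small $m$, it is of order $m^{(1-p)/(2-p)}$ instead of $m^{1-p}$.

To state the resulting characterizations we use a very weak form of \eqref{har}.
\begin{enumerate}
\item[(H)] There exist $m,\rho,C>0$ such that $u(0,-\rho^2)\le C$ for all non-negative $u\in\SN(\phi)$ in $B_{2\rho}\times(-4\rho^2,0]$ with $u(0,0)=m$.
\end{enumerate}

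\begin{cor}\label{C:iff}
\textup{(i)} Let $n\ge3$ or $n=N=2$, and let $\phi(s)/s^q$ be nondecreasing for large $s$, for some $q>1$. Then \textup{(H)} is equivalent to \eqref{D}. In these dimensions, \textup{(H)} holds for $\phi(s)=s^p$ if and only if $p<1+1/N$.

\textup{(ii)} Let $n\ge2$. Then \textup{(H)} holds for every $N$ if and only if $\phi(s)=O(s^{1+\eps})$ as $s\to\infty$, for every $\eps>0$.
\end{cor}

Part (ii) requires no regularity of $\phi$ beyond our standing assumptions. It applies equally to the Pucci classes of \cite{A,AJ}, since each of them is contained in some $\SN$ and conversely. For a \emph{fixed} Pucci class and $n\ge2$, Theorem \ref{T:H} and the proof of Theorem \ref{T:ex} place the critical power in the interval
\begin{equation}\label{pucci}
\Big[\,1+\frac{\lambda}{n\Lambda},\ 1+\frac{\lambda}{2\lambda+(n-2)\Lambda}\,\Big].
\end{equation}
We do not determine it when $\lambda<\Lambda$. Nor do we determine the threshold for $\SN$ when $n=1$ or $n=2<N$.

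We turn to estimates on a global scale. Theorem 1.4 of \cite{AJ} bounds $\int ds/\phi(s)$ between values of $u$ taken at times that depend on $u$. In the next theorem the two points are prescribed.

\begin{thrm}\label{T:G}
Assume \eqref{D}, and let $u\in\SN(\phi)$ be non-negative in a cylinder $\Omega$. Let $z_i=(x_i,t_i)\in\Omega$, $i=1,2$, satisfy $t_1<t_2$ and $u(z_2)<u(z_1)$. Suppose that $\rho>0$ satisfies
\[
\rho^2\le t_2-t_1,\qquad \rho\,|x_2-x_1|\le t_2-t_1,
\]
and that $B_\rho(x)\times(t-\rho^2,t]\subset\Omega$ for all $(x,t)$ on the segment $[z_1,z_2]$. Then, with a universal $C$,
\[
\int_{u(z_2)}^{u(z_1)}\min\{\rho,\rho_\phi(m)\}^2\,\frac{dm}{m}\le C\,(t_2-t_1).
\]
\end{thrm}

Under (P1)--(P3) this bounds $\int s\,ds/\phi(s)^2$ between $\inf_{A_1^+}u$ and $\sup_{A_1^-}u$. The square is not a defect of the method.

\begin{cor}\label{C:min}
Assume \eqref{D}, and let $\eta\ge1$ be nonincreasing on $(0,1]$. The following are equivalent.
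\begin{enumerate}
\item[(i)] Every non-negative $u\in\SN(\phi)$ in $B_2\times(-4,0]$ with $u(0,0)=0$ vanishes identically.
\item[(ii)] $\displaystyle\int_0^1\frac{s\,ds}{\phi(s)^2}=\infty$.
\end{enumerate}
\end{cor}

For example, $\phi(s)=s(1+|\log s|)$ satisfies (P1)--(P3) and the Osgood condition $\int_0^1ds/\phi=\infty$, but not (ii). Hence zeros spread along a time level, by \cite[Corollary 1.5]{AJ}, but need not spread to earlier times. Extinction in finite time was observed in \cite{A} for $\eta(s)\approx\log^2s$, where the Osgood condition fails.

The proof of Theorem \ref{T:H} rests on the fact that a large value of $u$ cannot be isolated. By the maximum principle there are large values on the boundary of each cylinder in an expanding family, so they fill a one-dimensional set. We place on this set a potential built from a Gaussian subsolution, a type of barrier going back to Landis \cite{L}. We control its drift by a splitting in the manner of Hedberg \cite{H}. In Theorem \ref{T:ex}(a) the large values lie along a line. Accordingly, $1+1/N$ is the exponent $(d+2)/(d+1)$ from which on point singularities of $u_t-\Delta u+|Du|^p=0$ in $\R^d$ are removable \cite{BD}, taken in the fictitious dimension $d=N-1$. In Theorem \ref{T:ex}(b) we borrow from \cite{AJ} the idea of keeping the gradient large along a ridge.

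Section \ref{s:pre} collects the preliminaries, and Section \ref{s:proof} contains the proofs.

\section{Notation and preliminaries}\label{s:pre}

We write $z=(x,t)$ and $Q_r(z)=B_r(x)\times(t-r^2,t]$, with $Q_r=Q_r(0,0)$. The parabolic distance is $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Test functions are $C^2$ in $x$ and $C^1$ in $t$. As usual, they need only touch $u$ at $z$ within some $Q_r(z)$. Comparisons with explicit barriers follow from this definition, after adding a small multiple of $t$ to make the inequality strict.

We use one existence theorem \cite{CKLS}. Let $\chi(x,t)$ be smooth with $|\chi|\le1$, and let $\psi$ be bounded and Lipschitz. Then the equation
\begin{equation}\label{exist}
u_t-\M^-(D^2u)+\chi\,\psi(|Du|)=0\quad\text{in }B_L\times(0,L]
\end{equation}
has a continuous viscosity solution with any given continuous values on the parabolic boundary. If $0\le\psi\le\phi$, this solution belongs to $\SN(\phi)$.

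\begin{lemma}\label{L:scale}
Assume \eqref{D} and put $N'=N/(N-1)$.
\begin{enumerate}
\item[(i)] If $u\in\SN(\phi)$, then $u(x_0+\rho x,t_0+\rho^2t)/m$ belongs to $\SN(\tilde\phi)$, where $\tilde\phi(s)=\rho^2\phi(ms/\rho)/m$. Moreover $\int_1^\infty\tilde\phi(s)s^{-2-1/N}ds=\Theta(m,\rho)$.
\item[(ii)] If $k\ge1$, then $\Theta(m,k^{-N'}\rho)\le\Theta(m,\rho)/k$. If also $1/k\le m'/m\le k$, then $\rho_\phi(m')\ge k^{-N'}\rho_\phi(m)$.
\item[(iii)] If $\eta\ge1$ is nonincreasing on $(0,1]$, then $\rho_\phi(m)\ge c(\phi,N)/\eta(m)$ for $m\le1$. Under \textup{(P1)--(P3)} this holds for all $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a computation. The second expression in \eqref{Theta} gives the first claim of (ii). It also gives $\Theta(m',\rho)\le k\Theta(m,\rho)$ for $m\le m'\le km$. For $m/k\le m'\le m$ the same bound follows from (i) and the monotonicity of $\phi$. This proves (ii).

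For (iii) it suffices, by (ii), to bound
\[
\Theta\Big(m,\frac1{\eta(m)}\Big)=\frac{\phi(m)^{1/N}}{\eta(m)}\int_{\phi(m)}^\infty\frac{\eta(s)}{s^{1+1/N}}\,ds .
\]
If $m\le1$, then $m\le\phi(m)\le\phi(1)$, and this quantity is at most $N+\phi(1)^{1/N}\int_1^\infty\eta(s)s^{-1-1/N}ds$. Under (P3) it is at most $C\eta(\phi(m))/\eta(m)$, which is bounded under (P1)--(P3) by \cite[Proposition 2.3]{J}.
\end{proof}

The next lemma is standard, and it is our only use of the Krylov--Safonov theory.

\begin{lemma}\label{L:cont}
There is a universal $\theta\in(0,1/8)$ with the following property. If $U\in\SN(1+s^2)$ and $0\le U\le2$ in $B_1\times(-1,1)$, then $|U(z)-U(0)|\le1/2$ whenever $d(z,0)\le\theta$.
\end{lemma}

\begin{proof}
In a cylinder $Q_r(z_0)$ let $V$ be $U-\inf U$ or $\sup U-U$. The function $W=1-e^{-V}$ is comparable to $V$ and satisfies $\M^-(D^2W)-W_t\le1$. The weak Harnack inequality \cite[Theorem 4.15]{IS}, applied to these two functions, gives $\osc_{Q_{\tau r}(z_0)}U\le\mu\osc_{Q_r(z_0)}U+Cr^2$ with universal $\tau,\mu\in(0,1)$. Iteration gives a universal H\"older estimate.
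\end{proof}

Let $G(x,t)=t^{-N/2}e^{-|x|^2/4t}$ for $t>0$, and $G=0$ for $t\le0$.

\begin{lemma}\label{L:G}
Away from the origin, $G_t\le\tr(AD^2G)$ whenever $A\ge I$ and $\tr A\le N$. With $d=d((x,t),0)$ and a universal $C$, we have $G\le Cd^{-N}$ and, for all $t,\ell>0$,
\begin{equation}\label{split}
|DG|\le\ell^{1/2}t^{-3/4}G\,\one_{\{t\le\ell^2\}}+C(\ell+d)^{-N-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$,
\[
\tr(AD^2G)-G_t=\Big(\frac{(A-I)x\cdot x}{4t^2}+\frac{N-\tr A}{2t}\Big)G\ge0 .
\]
Homogeneity gives $G\le Cd^{-N}$ and $|DG|\le Cd^{-N-1}$, and hence \eqref{split} for $d\ge\ell$. Let $d<\ell$. If $|x|\le\ell^{1/2}t^{1/4}$, use $|DG|=|x|G/(2t)$. Otherwise $|DG|\le Ct^{-(N+1)/2}(|x|^2/t)^{-N-1}\le C\ell^{-N-1}$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

We start with the barriers for Theorem \ref{T:ex}(a). Write $x=(x',x_n)$ and $r=|x'|$, and set
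\[
\cL w=w_t-w_{rr}-\frac{N-2}{r}w_r,\qquad \Gamma(r,t)=t^{-(N-1)/2}e^{-r^2/4t},
\]
so that $\cL\Gamma=0$. If $n\ge3$ or $n=N=2$, then functions $w(r,t)$ satisfy
\begin{equation}\label{radial}
w_t-\M^-(D^2w)\ge\cL w .
\end{equation}
Indeed, take $A$ with eigenvalue $1$ in the directions $(x',0)$ and $e_n$, and eigenvalue $(N-2)/(n-2)$ in the remaining $n-2$ directions.

\begin{lemma}\label{L:blocks}
Let $N\ge2$ and $q>1$. There are $c_*,\kappa_*\in(0,1/2]$ and $C_*\ge1$, depending on $N$ and $q$, with the following properties.
\begin{enumerate}
\item[(i)] For $0<\kappa\le\kappa_*$ there is a positive smooth function $V_\kappa(|x'|,t)$, defined for $0\le t\le T:=3/(1+\kappa)$, such that
\[
V_\kappa(\cdot,0)\ge\Gamma(\cdot,1),\quad V_\kappa(\cdot,T)\le(1-\kappa)\Gamma(\cdot,4),\quad \cL V_\kappa\ge-C_*\kappa\,\one_{\{|\partial_rV_\kappa|\ge c_*\}} .
\]
\item[(ii)] There is a continuous $Z:[0,\infty)\times[0,\frac12]\to(0,\infty]$, infinite exactly where $r+4t\le1$, with $Z(\cdot,\frac12)\le\Gamma(\cdot,1)$. Where it is finite, $Z$ is locally the minimum of at most two smooth functions $w(r,t)$. These satisfy $\cL w\ge-C_*|w_r|^q\one_{\{|w_r|\ge c_*\}}$ for $r>0$, and $w_r<0$ at $r=0$.
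\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau=1+(1+\kappa)t$ and $w=(1-\kappa t/T)\Gamma(r,\tau)$. For $\kappa\le1/2$,
\[
\cL w=\kappa\,\Gamma(r,\tau)\Big[\Big(1-\frac{\kappa t}T\Big)\Big(\frac{r^2}{4\tau^2}-\frac{N-1}{2\tau}\Big)-\frac1T\Big].
\]
Hence $\cL w\ge-K\kappa$ everywhere and $\cL w\ge0$ for $r\ge r_*$, where $K$ and $r_*\ge1$ depend only on $N$. Take a smooth cut-off $\zeta\ge0$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put
\[
V_\kappa=w+K\kappa\,\zeta(r)(1-t/T-r^2).
\]
The added term is non-negative at $t=0$ and non-positive at $t=T$. Since $\cL(1-t/T-r^2)=2(N-1)-1/T\ge1$, we have $\cL V_\kappa\ge0$ unless $\frac12\le r\le r_*$. In that range $\cL V_\kappa\ge-C_*\kappa$. Finally, if $\kappa_*$ and $c_*$ are small, then $|\partial_rV_\kappa|\ge c_*$ in that range and $V_\kappa>0$ everywhere.

(ii) Let $\gamma=1/(q-1)$ and $Y=(r+4t-1)_+^{-\gamma}$. Choose $b$ so large that $\tilde\Gamma=b\,\Gamma(r,t+\frac12)$ exceeds $Y$ on $r=2$. Then choose $r'>2$ so that $\tilde\Gamma<Y$ on $r=r'$. Glue together $Y$ on $[0,2]$, $\min\{Y,\tilde\Gamma\}$ on $[2,r']$, and $\tilde\Gamma$ on $[r',\infty)$.

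For $r\le r'+1$ the slope $|Y_r|$ is bounded below, and
\[
\cL Y\ge-4|Y_r|-Y_{rr}\ge-C|Y_r|^q,
\]
because $(\gamma+1)q\ge\gamma+2$. At $t=\frac12$ the glued function is at most a multiple of $\Gamma(\cdot,1)$. Dividing by this multiple and adjusting $c_*$ and $C_*$, we obtain $Z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ex}}]
Put $L=1/\eps$. In both cases $u$ will solve an equation of the form \eqref{exist} with zero initial values, and we extend it by zero to $t<0$.

\emph{Case \textup{(a)}, Step 1: a supersolution.} Let $\phi(s)/s^q$ be positive and nondecreasing on $[s_*,\infty)$. For $a,\ell>0$ put
\[
w^{a,\ell}(r,t)=a\ell^{1-N}w(r/\ell,t/\ell^2),\qquad \sigma=c_*a\ell^{-N},\qquad E=\ell\,\eta(\sigma).
\]
This scaling takes $\Gamma(\cdot,1)$ to $a\Gamma(\cdot,\ell^2)$. It multiplies $w_r$ by $a\ell^{-N}$ and $\cL w$ by $a\ell^{-N-1}$. If $\sigma\ge s_*$ and $|w_r|\ge c_*$, then
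\[
\phi(a\ell^{-N}|w_r|)\ge c_*a\ell^{-N-1}E\,(|w_r|/c_*)^q .
\]
Consequently, for $\sigma\ge s_*$, the inequality
\begin{equation}\label{super}
\cL W\ge-\tfrac12\phi(|W_r|)\one_{\{|W_r|\ge s_*\}}
\end{equation}
holds for $W=V_\kappa^{a,\ell}$ if $C_*\kappa\le c_*E/2$. It holds for the smooth branches of $Z^{a,\ell}$ if $E\ge2C_*$.

Let $a_0=\eps^{(N+1)/2}$, and choose $\ell_0$ so small that $\ell_0^2\le\eps$ and $c_*a_0\ell_0^{-N}\ge s_*$. Writing $\sigma_j,E_j$ for the numbers associated with $(a_j,\ell_j)$, define
\[
\kappa_j=\min\Big\{\kappa_*,\frac{c_*E_j}{4C_*}\Big\},\qquad a_{j+1}=\frac{a_j}{1-\kappa_j},\qquad \ell_{j+1}=\frac{\ell_j}2 .
\]
Then $2^N\le\sigma_{j+1}/\sigma_j\le2^{N+1}$ and $E_{j+1}\ge E_j/2$. Therefore $V_{\kappa_j}^{a_{j+1},\ell_{j+1}}$ satisfies \eqref{super}. It starts above $a_{j+1}\Gamma(\cdot,\ell_{j+1}^2)$ and ends below $a_j\Gamma(\cdot,\ell_j^2)$.

We claim that $E_k\ge2C_*$ for some $k$. Otherwise $\kappa_j\ge cE_j$ for all $j$, and
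\[
a_j^{-1/N}-a_{j+1}^{-1/N}\ge\frac{\kappa_j}Na_j^{-1/N}\ge c'\phi(\sigma_j)\sigma_j^{-1-1/N}.
\]
The left-hand sides have a finite sum. Since $\phi$ is nondecreasing and $\sigma_{j+1}/\sigma_j$ is bounded, this implies \eqref{D}, a contradiction.

Fix such a $k$. Define $W$ by running the following functions one after another in time, starting at $t=0$:
\[
Z^{a_k,\ell_k},\quad V_{\kappa_{k-1}}^{a_k,\ell_k},\quad\dots,\quad V_{\kappa_0}^{a_1,\ell_1},\quad a_0\Gamma(r,\ell_0^2+\cdot).
\]
Each piece satisfies \eqref{super} and starts above the final values of the preceding one. The last piece starts no later than $\ell_k^2/2+3\sum_{j=1}^k\ell_j^2\le\ell_0^2$. Hence $W\le a_0t^{-(N-1)/2}\le\eps$ for $t\ge\eps$. Moreover, with $\ell=\ell_k$,
\[
W=\infty\quad\text{on }\mathcal T=\{r\le\ell/2,\ 0\le t\le\ell^2/8\}.
\]

\emph{Step 2: a subsolution.} Let $t_*=\ell^2/16$. For $0\le t\le t_*$ put
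\[
y=x-(L+1)(1-t/t_*)e_n,\qquad h=t_*-|y|^2,\qquad v=Ke^{-\mu t}h_+^3 .
\]
Where $h>0$ we have
\[
v_t-\M^-(D^2v)\le Ke^{-\mu t}h\,(-\mu h^2+Ch-24|y|^2),
\]
with $C$ independent of $\mu$ and $K$. The right-hand side is non-positive once $\mu$ is large. Fix such a $\mu$, and then choose $K$ so that $v(0,t_*)=L$. The function $v$ is supported in $\{r\le\ell/4\}$. It vanishes on $\overline B_L$ at $t=0$ and on $\partial B_L$ at $t=t_*$. Thus the boundary data $g$, given by $v$ for $t\le t_*$ and by $0$ afterwards, are continuous and supported in $\mathcal T$.

\emph{Step 3: the solution.} Let $M=\max g$. Let $S>s_*$ bound the slopes of the active branches of $W$ on $\{W\le M,\ r\le L\}$. Take a bounded Lipschitz $\psi$ with $\psi(0)=0$, $0\le\psi\le\phi$, and $\psi\ge\phi/2$ on $[s_*,S]$. Take a smooth $0\le\chi\le1$ with $\chi=0$ on $\{r\le\ell/4,\ t\le t_*\}$ and $\chi=1$ outside $\mathcal T$. Let $u$ solve \eqref{exist} with data $g$. Comparison gives $0\le u\le M$, and $u\ge v$ for $t\le t_*$. In particular $u(0,t_*)\ge L$.

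It remains to show that $u\le W$. We do this successively on the time interval of each piece. Suppose that, for some $\iota>0$, the function $u-W-\iota t$ has a positive maximum there. The maximum point is not on the parabolic boundary, and $W<M$ at that point. Hence $\chi=1$ and $|W_r|\le S$ there.

The point cannot be a conical peak of the first piece on $r=0$. At such a peak $u$ would be touched from above by test functions with fixed gradient and time derivative and with arbitrarily negative Hessian in $x'$. At any other point an active smooth branch of $W$ is a test function, and \eqref{radial} gives $\iota+\cL W+\psi(|W_r|)\le0$. This contradicts \eqref{super}, and case (a) is proved.

The same proof works with the minimal Pucci operator of constants $1,\Lambda$ in place of $\M^-$, since \eqref{radial} then holds with $N=2+(n-2)\Lambda$. This gives the upper end of \eqref{pucci}.

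\emph{Case \textup{(b)}.} Let $\sigma$ be large, taken from a sequence along which $\sigma\eta(\sigma)^{-\alpha}\to0$. Put $\ell^2=2(1+2N)/\eta(\sigma)$ and $t_*=(L+1)\ell^2$, and define
\[
v=2\sigma\Big(x_2-L+\frac{t-x_1^2}{\ell^2}\Big),\qquad \psi(s)=\phi(\sigma)\min\{1,(s/\sigma-1)_+\}\le\phi(s).
\]
Then $v_t-\M^-(D^2v)\le\phi(\sigma)=\psi(|Dv|)$. In $\overline B_L$ we have $v\le0$ at $t=0$, and for $t\le t_*$ the inequality $v>0$ implies $x_1^2<t_*$.

Take a smooth $-1\le\chi\le0$ with $\chi=-1$ on $\{x_1^2\le t_*,\ t\le t_*\}$ and $\chi=0$ outside $\mathcal T=\{x_1^2\le2t_*,\ t\le2t_*\}$. Let $u$ solve \eqref{exist} with data $|\chi|v_+$. By comparison, $u\ge0$, and $u\ge v$ for $t\le t_*$. Hence $u(0,t_*)\ge2\sigma$. Also, for $t\le2t_*$,
\[
u\le\max|\chi|v_++2t_*\phi(\sigma)\le C\sigma .
\]
Here and below $C$ does not depend on $\sigma$.

Let $f(\xi)=e^{-\xi^2/8}$ for $\xi^2\ge16\alpha$, and $f(\xi)=e^{-2\alpha}(1+2\alpha-\xi^2/8)$ for $\xi^2<16\alpha$. The assumption on $N$ gives, on each piece,
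\[
-\alpha f-\tfrac12\xi f'\ge\min\{f'',(N-n+1)f''\}.
\]
At the junction, $e^{-\xi^2/8}$ touches $f$ from above and can serve as the test function. Thus
\[
\Phi=(1+t/\ell^2)^{-\alpha}f\big(x_1/\sqrt{t+\ell^2}\,\big)
\]
is an upper barrier for $w_t=\M^-(D^2w)$. Since $\Phi\ge1/C$ on $\mathcal T$ and $\chi=0$ elsewhere, we get $u\le C\sigma\Phi$. For $t\ge\eps$ this gives $u\le C\sigma\ell^{2\alpha}\le C\sigma\eta(\sigma)^{-\alpha}$. Taking $\sigma$ large completes the proof.
\end{proof}

Theorems \ref{T:H} and \ref{T:G} both follow from the next estimate.

\begin{prop}\label{P}
There are universal constants $\delta\in(0,1)$, $C_0>1$ and an integer $R\ge4$ with the following property. Suppose that $\int_1^\infty\phi(s)s^{-2-1/N}ds\le\delta$, that $u\in\SN(\phi)$ is non-negative in $Q_{2R}$, and that $u(0,0)\le1$. Then $u\le C_0$ on $\overline B_1\times\{-2\}$.
\end{prop}

\begin{proof}
Since $\phi$ is nondecreasing,
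\begin{equation}\label{pt}
\phi(s)\le2\delta\max\{1,s\}^{1+1/N}.
\end{equation}
A universal constant $K\ge4$ will be fixed in Step 4. We then take $\delta$ small and $C_0$ large in terms of $K$. The constants $\beta,R,C_1,C_2,C_3$ below do not depend on $K$, $\delta$ or $C_0$.

\emph{Step 1: a chain of large values.} For $0\le s\le1$ let
\[
E_s=\overline B_{1+s}\times[-2-s,-2+s].
\]
Put $w=u-\phi(0)t$. Then $w\in\SN(2\phi)$, and $u\le w\le u+1$ on $E_1$ if $\delta\le1/6$. The maximum $M(s)$ of $w$ over $E_s$ is attained on the parabolic boundary of $E_s$. Indeed, for $\iota>0$ a maximum of $w-\iota t$ at any other point would give $\phi(0)+\iota\le\phi(0)$.

Assume, for a contradiction, that $M(0)>C_0$. Starting from $s_0=0$, define
\[
M_i=M(s_i),\qquad r_i=(K/M_i)^{1/(N-1)},\qquad s_{i+1}=s_i+r_i .
\]
Stop at the first index $I$ with $s_I\ge1/2$. It exists because $w$ is bounded on $E_1$. The radii $r_i$ are nonincreasing. We take $C_0$ so large that $r_0\le\frac14(1-2^{-1/(N-1)})$. Then $s_I\le3/4$.

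Let $J=\{i<I:M_{i+1}\le2M_i\}$. If $i\notin J$, then $r_{i+1}\le2^{-1/(N-1)}r_i$. So the radii with $i<I$ and $i\notin J$ sum to at most $1/4$, and
\begin{equation}\label{mass}
\frac14\le\sum_{i\in J}r_i\le1 .
\end{equation}
For $i\in J$ choose $z_i=(x_i,t_i)$ on the parabolic boundary of $E_{s_i}$ with $w(z_i)=M_i$. The function $\max\{|x|-1,-2-t\}$ equals $s_i$ at $z_i$, and it is $2$-Lipschitz on $E_1$ with respect to $d$. Hence
\begin{equation}\label{sep}
2d(z_i,z_j)\ge|s_i-s_j|\ge\max\{r_i,r_j\}\qquad(i\ne j).
\end{equation}

The set $\{d(\cdot,z_i)\le r_i\}$ lies in $E_{s_{i+1}}$. Therefore $U=w(x_i+r_ix,t_i+r_i^2t)/M_i$ satisfies $0\le U\le2$ in $B_1\times(-1,1)$, and $U(0)=1$. Since $M_i\ge K\ge r_i$, \eqref{pt} shows that its nonlinearity satisfies
\[
\frac{2r_i^2}{M_i}\,\phi\Big(\frac{M_is}{r_i}\Big)\le4\delta K^{1/N}\max\{1,s\}^{1+1/N}\le1+s^2,
\]
provided $4\delta K^{1/N}\le1$. Lemma \ref{L:cont} now gives
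\begin{equation}\label{thick}
u\ge\frac{M_i}2-1\ge\frac K4\,r_i^{1-N}\qquad\text{on }\{d(\cdot,z_i)\le\theta r_i\},\quad i\in J .
\end{equation}

\emph{Step 2: the chain is one-dimensional.} From now on all sums run over $J$. Write $d_j=d(z,z_j)$, and let
\[
\mathcal Z=\{z:\ d_j\ge\theta r_j\text{ for all }j\in J\}.
\]
Given $z\in\mathcal Z$, let $i$ be an index with the smallest $d_i$. For $j\in J$ and $s\in[s_j,s_{j+1}]$, \eqref{sep} gives
\[
|s-s_i|\le r_j+2d(z_i,z_j)\le(\theta^{-1}+4)\,d_j .
\]
These intervals have lengths $r_j$ and disjoint interiors. So for $\ell>0$ and $k\in\{N,N+1\}$,
\begin{equation}\label{frost}
\sum r_j(\ell+d_j)^{-k}\le C\int_\R(\ell+|s-s_i|)^{-k}ds\le C\ell^{1-k}\qquad\text{on }\mathcal Z .
\end{equation}

\emph{Step 3: the barrier.} Put $\tau_j=t-t_j$, $G_j=G(z-z_j)$ and $\beta=16e\,3^{N/2}$. We look for a barrier of the form
\[
v=\beta\sum r_j\,a(\tau_j)\,G_j,\qquad 1\le a\le2,
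\]
where terms with $\tau_j\le0$ are zero. For any such $a$, \eqref{split} and \eqref{frost} give a universal $C_1$ such that, on $\mathcal Z$ and for every $\ell>0$,
\begin{equation}\label{grad}
|Dv|\le2\beta\ell^{1/2}\sum_{0<\tau_j\le\ell^2}r_j\tau_j^{-3/4}G_j+C_1\ell^{-N}.
\end{equation}
With $C_2=32(2C_1)^{1/(2N)}$ we define
\[
g(\tau)=C_2\,\tau^{-3/4}\int_1^{\max\{1,\,4C_1\tau^{-N/2}\}}\frac{\phi(s)}{s^{2+1/(2N)}}\,ds,\qquad a(\tau)=1+\int_\tau^\infty g .
\]
By Fubini's theorem,
\[
\int_0^\infty g=4C_2(4C_1)^{1/(2N)}\int_1^\infty\frac{\phi(s)}{s^{2+1/N}}\,ds\le1
\]
if $\delta$ is small. Thus $1\le a\le2$. Also $g$ is continuous and $g(\tau)\le C/\tau$, so $v$ is $C^2$ in $x$ and $C^1$ in $t$ away from the points $z_j$. By Lemma \ref{L:G},
\begin{equation}\label{gain}
\M^-(D^2v)-v_t\ge\beta\sum r_j\,g(\tau_j)\,G_j .
\end{equation}

Let $z\in\mathcal Z$ and suppose that $S:=|Dv(z)|>1$. Choose $\ell=(2C_1/S)^{1/N}$ in \eqref{grad}, so that the last term equals $S/2$. Absorbing this term and multiplying by $\eta(S)$, we obtain
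\[
\phi(S)\le\beta\sum_{0<\tau_j\le\ell^2}r_j\cdot4\eta(S)\ell^{1/2}\tau_j^{-3/4}\cdot G_j .
\]
For $\tau\le\ell^2$ we have $4C_1\tau^{-N/2}\ge2S$. Restricting the integral in $g$ to $[S,2S]$ gives
\[
g(\tau)\ge\frac{C_2}8\,\tau^{-3/4}\eta(S)S^{-1/(2N)}=4\eta(S)\ell^{1/2}\tau^{-3/4}.
\]
So the right-hand side of \eqref{gain} is at least $\phi(S)$. Including the case $S\le1$, we have proved that
\begin{equation}\label{sub}
\M^-(D^2v)-v_t\ge\phi(|Dv|)-\phi(1)\qquad\text{on }\mathcal Z .
\end{equation}

\emph{Step 4: comparison.} Since $|x_j|\le2$ and $1\le-t_j\le3$, we have $G(-z_j)\ge3^{-N/2}e^{-1}$. Hence $v(0,0)\ge4$ by \eqref{mass}. The bound $G\le Cd^{-N}$ and \eqref{mass} give a universal $R$ such that $v\le1$ on $|x|=R$. At $t=-4$ we have $v=0$.

If $z\in\mathcal Z$ and $d_i=\theta r_i$ for some $i$, then $d_j\ge\theta r_i$ for all $j\in J$, by \eqref{sep}. So \eqref{frost} gives
\[
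v(z)\le C\sum r_j(r_i+d_j)^{-N}\le C_3\,r_i^{1-N}.
\]
We fix $K=\max\{4,4C_3\}$. Then $v\le u$ at all such points, by \eqref{thick}.

Let $\underline v=v-1-(t+4)/4$. Consider the minimum of $u-\underline v$ over the compact set $\mathcal Z\cap(\overline B_R\times[-4,0])$. This set contains the origin, where $u-\underline v\le-1$, so the minimum is negative. By the above, it is attained at a point with $|x|<R$, $t>-4$ and $d_j>\theta r_j$ for all $j$. There the first inequality in \eqref{class} gives
\[
\M^-(D^2v)-v_t+\tfrac14\le\phi(|Dv|).
\]
This contradicts \eqref{sub} when $\delta<1/8$, because $\phi(1)\le2\delta$. Therefore $M(0)\le C_0$, and the proposition follows.
\end{proof}

Put $c_0=\delta^{N'}$. By Lemma \ref{L:scale}, the proposition rescales as follows. If $u\in\SN(\phi)$ is non-negative in $Q_{2Rr}(x,t)$, then
\begin{equation}\label{step}
u(x,t)\le m\ \text{ and }\ r\le c_0\rho_\phi(m)\quad\Longrightarrow\quad u\le C_0m\ \text{ on }\overline B_r(x)\times\{t-2r^2\}.
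\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T:H}}]
Let $z_0=(x_0,t_0)$ and $m=u(z_0)$. Take $(z_1,z_2)=(z,z_0)$ with $z\in A^-_\rho(z_0)$, or $(z_1,z_2)=(z_0,z)$ with $z\in A^+_\rho(z_0)$. Divide the segment $[z_1,z_2]$ into $k=4R^2$ equal parts, and define $r$ by $2kr^2=t_2-t_1$. Then $2Rr\le\rho$, and each part has spatial length at most $\rho/k\le r$.

If $c$ is small, Lemma \ref{L:scale}(ii) gives $r\le c_0\rho_\phi(m')$ for all $m'\in[C_0^{-k-1}m,C_0^km]$. Applying \eqref{step} $k$ times, we find that
\[
u(z_2)\le m'\quad\Longrightarrow\quad u(z_1)\le C_0^km'\qquad\text{for }m'\in[C_0^{-k-1}m,m].
\]
The choice $m'=m$ gives the first inequality in \eqref{har}. For $z\in A_\rho^+(z_0)$, the choice $m'=C_0^{-k-1}m$ shows that $u(z)\le m'$ is impossible. This is the second inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:iff}}]
By Theorem \ref{T:H}, \eqref{D} implies (H). This gives sufficiency in both parts.

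Conversely, let $m,\rho,C$ be given. Take $u$ from Theorem \ref{T:ex} with $\eps$ small, and choose $t_*\in(0,\eps)$ with $u(0,t_*)>C$. The function
\[
u(x,t+t_*+\rho^2)+m-u(0,t_*+\rho^2)
\]
is non-negative and violates (H). For (i) we use case (a) of the theorem, and for (ii) we use case (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:G}}]
Let $m_0>u(z_2)$ be arbitrary, and put
\[
m_k=C_0^km_0,\qquad r_k=\min\Big\{c_0,\frac1{2R}\Big\}\min\{\rho,\rho_\phi(m_k)\}.
\]
By Lemma \ref{L:scale}(ii),
\begin{equation}\label{piece}
\int_{m_k}^{m_{k+1}}\min\{\rho,\rho_\phi(m)\}^2\,\frac{dm}m\le Cr_k^2 .
\end{equation}
If $2\sum_{k\ge0}r_k^2\le t_2-t_1$, then summing \eqref{piece} bounds the integral over $(m_0,\infty)$ by $C(t_2-t_1)$.

Otherwise let $j$ be the first index with $2\sum_{k\le j}r_k^2\ge t_2-t_1$. Move from $z_2$ to $z_1$ along the segment in time steps $2r_0^2,\dots,2r_j^2$, shortening the last step as needed. A time step $2r^2$ with $r\le\rho/2$ has spatial length at most $2r^2/\rho\le r$. So \eqref{step} applies at each step, and $u(z_1)\le m_{j+1}$. By \eqref{piece}, the integral over $(m_0,m_{j+1})$ is at most
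\[
C\sum_{k\le j}r_k^2\le C(t_2-t_1+\rho^2)\le2C(t_2-t_1).
\]
Letting $m_0\downarrow u(z_2)$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:min}}]
Assume (ii), and suppose that $u(z_1)>0$ at a point with $t_1<0$. Theorem \ref{T:G} applies with $z_2=0$ and some small $\rho$. By Lemma \ref{L:scale}(iii), $\min\{\rho,\rho_\phi(m)\}\ge c/\eta(m)$ for $m\le1$, with $c>0$ independent of $m$. Thus $\int_0dm/(m\eta(m)^2)$ converges, contrary to (ii). Hence $u=0$ for $t<0$, and by continuity also for $t=0$.

Assume now that (ii) fails. For $a>0$ define
\[
h(a)=\min\{a,\eta(e^{-a/2})\},\qquad b(a)=\frac1{4a}\int_0^ah .
\]
The function $h$ is nondecreasing, and $\int_1^\infty h^{-2}<\infty$. Therefore
\[
\frac{h(a/2)}8\le b(a)\le\frac{h(a)}4,\qquad 0\le b'\le\frac14,\qquad \int_1^\infty b^{-2}<\infty=\int_0^1b^{-2}.
\]
For $t<0$ define $a(t)$ by $\int_{a(t)}^\infty b^{-2}=-t$. Then $\dot a=b(a)^2$, and $a(t)\to\infty$ as $t\uparrow0$. With $b=b(a(t))$, put
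\[
u(x,t)=\frac{e^{-a(t)}}{\cosh(bx_1)}\quad\text{for }t<0,\qquad u(x,0)=0 .
\]
Writing $T=\tanh(bx_1)$, we compute
\[
|Du|=b|T|u,\qquad u_t-\Delta u=-b^2\big(b'(a)x_1T+2T^2\big)u .
\]
Hence $|u_t-\Delta u|\le4b|Du|$ for $|x|\le2$. Since $|Du|\le ae^{-a}/4\le e^{-a/2}$, we have $\eta(|Du|)\ge h(a)\ge4b$ wherever $Du\ne0$. Thus $|u_t-\Delta u|\le\phi(|Du|)$.

Finally, $u$, $Du$, $D^2u$ and $u_t$ tend to zero uniformly in $B_2$ as $t\uparrow0$. So $u\in\SN(\phi)$ in $Q_2$. It is positive for $t<0$ and vanishes at $t=0$, and (i) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. Arya, \emph{An intrinsic Harnack inequality for some non-homogeneous parabolic equations in non-divergence form}, arXiv:2105.07616.

\bibitem{AJ} V. Arya and V. Julin, \emph{H\"older continuity and Harnack estimate for non-homogeneous parabolic equations}, arXiv:2405.03283.

\bibitem{BD} M.-F. Bidaut-V\'eron and N. A. Dao, \emph{Isolated initial singularities for the viscous Hamilton--Jacobi equation}, arXiv:1201.1774.

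\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\c{e}ch, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations 1999, No. 24, 1--20.

\bibitem{H} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An Introduction to the K\"ahler--Ricci Flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{J} V. Julin, \emph{Generalized Harnack inequality for nonhomogeneous elliptic equations}, Arch. Ration. Mech. Anal. 216 (2015), 673--702; arXiv:1311.3619.

\bibitem{KST} S. Koike, A. \'Swi\c{e}ch and S. Tateyama, \emph{Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications}, arXiv:1811.07510.

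\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{L} E. M. Landis, \emph{Second Order Equations of Elliptic and Parabolic Type}, Transl. Math. Monogr. 171, Amer. Math. Soc., 1998.

\bibitem{Tr} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\bibitem{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\end{thebibliography}
\end{document}
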